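# Eccentric fractional skyrmions as stable ground states of a ferromagnetic spin-1 superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point at which the spin vanishes costs energy, and the usual skyrmion number offers it no protection. Magnetic droplets with such a point on their boundary have nevertheless been seen to survive for seconds in a ferromagnetic condensate. The stability and broken symmetry of these eccentric fractional skyrmions have so far rested on observation and simulation. Here we prove both within the two-dimensional spin-1 Gross–Pitaevskii theory. At fixed minority population and odd circulation, a large droplet is the ground state, and its wall must carry a spin singularity. Below a critical quadratic Zeeman energy, which we characterize exactly for every ferromagnetic coupling, the singularity occupies a vanishing fraction of the wall and rotational symmetry is broken. The structure persists for all time. It tolerates any prescribed excess energy once the droplet is large enough. For every texture with isolated spin zeros at nonzero density, the skyrmion number is exactly half the circulation.

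---

Defects in ordered media usually owe their long life to a winding number. In a spinor superfluid the spin can shrink to zero while the density stays finite, so the winding of the spin direction is not always defined. Topology alone then cannot tell where a singular point will sit, or whether the texture around it will last.

The eccentric fractional skyrmion (EFS) is a clear example. It is a droplet of one spin state inside the opposite one, with one quantum of circulation and a spin singularity on its wall. Takeuchi found it in simulations of spin-current instabilities [1]. Huh *et al.* produced it in a $^7$Li condensate through the Kelvin–Helmholtz instability and detected it after 2 s [2]. They assigned it an approximate charge of $1/2$ and regarded it as lying outside the usual topological classification.

Later work has clarified parts of this picture. Ito and Takeuchi obtained exact flat walls at the coupling $c_s=-c_n/2$ and simulated coarsening with singular walls [3]. Lee, Jeon and Han computed a dipole charge equal to half the $\mathbb{CP}^2$ charge for an explicit family of skyrmions in a spin-1 magnet. Their spin zero is at the centre, and a quartic gradient term fixes the size [4]. To our knowledge, neither the existence nor the nonlinear stability of an EFS has been proved.

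Here we show that the EFS is a ground state and is stable for all time, with no symmetry or ansatz imposed. The main step determines the energy of a droplet up to an error that stays bounded as its radius grows. This precision separates a singularity on the wall from one in the bulk. The method builds on the geodesic bound for phase boundaries [5,6], whose next order has been studied for scalar fields [7]. All results are analytical, and the proofs are given in Methods.

## Domain wall and critical Zeeman energy

We consider a spin-1 condensate $\Psi=(\psi_+,\psi_0,\psi_-)$ with interaction constants $-c_n<c_s<0$ and quadratic Zeeman energy $q<0$. The units of energy, density and length are $\mu-q$, $n_F=(\mu-q)/(c_n+c_s)$ and $\hbar/\sqrt{M(\mu-q)}$. Up to a constant, the energy is

$$E=\int_\Omega e,\qquad e=\tfrac12|\nabla\Psi|^2+U,\qquad U=\tfrac12(1-n)^2+\tfrac{\gamma}{2}|\Theta|^2+\delta n_0. \tag{1}$$

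Here $n_{\pm},n_0$ are the component densities, $n$ is their sum, and

$$\Theta=2\psi_+\psi_--\psi_0^2,\qquad \gamma=\frac{|c_s|}{c_n+c_s},\qquad \delta=\frac{|q|}{\mu-q}.$$

The spin density obeys $|\mathbf s|^2=n^2-|\Theta|^2$ and $s_z=n_+-n_-$. The potential vanishes on two circles, $\mathcal M_+=\{(e^{i\theta},0,0)\}$ and $\mathcal M_-=\{(0,0,e^{i\theta})\}$.

Let $\sigma(\gamma,\delta)$ be the least energy per unit length of a flat wall between them. Let $\sigma_{\rm AF}(\gamma)$ be the same minimum with $\psi_0\equiv0$. This second wall has an antiferromagnetic (AF) core, where $\mathbf s=0$. We write $n_*(x)$ and $\Theta_*(x)$ for its real, centred profile.

**Proposition 1.** *Define*

$$\delta_c(\gamma)=-\inf\operatorname{spec}\left(-\tfrac12\partial_x^2+n_*-1-\gamma\Theta_*\right). \tag{2}$$

*Then $\sigma<\sigma_{\rm AF}$ for $\delta<\delta_c$, and $\sigma=\sigma_{\rm AF}$ for $\delta\ge\delta_c$. Moreover $\delta_c(\gamma)\ge\frac29\min(1,\gamma)$ and $\delta_c(1)=\frac12$.*

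The linear instability of the AF core therefore marks the global transition at every coupling. The value $\delta_c(1)=1/2$ is the point $q=-\mu$ found in Refs. [1,3].

In physical units, $|q|<\frac29\min(\mu-q,|c_s|n_F)$ guarantees $\delta<\delta_c$. The nominal parameters of Ref. [2] put this bound at about $h\times33$ Hz. That experiment used $|q|=h\times20$ Hz.

## Eccentric fractional skyrmion as a ground state

We take $\Omega$ to be a disc of radius $L$ and impose $N$ quanta of circulation through

$$\Psi=(e^{iN\varphi},0,0)\quad\text{on }\partial\Omega. \tag{3}$$

The same formula extends $\Psi$ outside $\Omega$. The minority density $m=(n-s_z)/2=n_-+n_0/2$ has a conserved integral, which defines the droplet radius $R$:

$$\int_\Omega m=\pi R^2. \tag{4}$$

A *state* is an $H^1$ field satisfying (3) and (4). Let $E_0$ be the infimum of $E$ over states. We study large systems at a finite minority fraction.

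**Theorem 1.** *Fix $\gamma,\delta>0$, an integer $N$, and numbers $\Lambda\ge2$, $K>0$ and $0<\alpha\le\frac14$. There are constants $C$ and $R_0$ such that the following holds for $R\ge R_0$ and $2R\le L\le\Lambda R$. Ground states exist, and*

$$|E_0-2\pi\sigma R|\le C. \tag{5}$$

*Every continuous state with $E\le E_0+K$ has properties (a)–(d).*

*(a) **Round droplet.** For some point $\mathbf x_0$, the energy in $\Omega$ outside the annulus $\mathcal A=\{\,\bigl||\mathbf x-\mathbf x_0|-R\bigr|<\alpha R\,\}$ is at most $C$. The annulus contains two circles centred at $\mathbf x_0$. On the inner one, $\Psi$ is within $\alpha$ of $\mathcal M_-$ and $\psi_-$ has winding $0$. On the outer one, $\Psi$ is within $\alpha$ of $\mathcal M_+$ and $\psi_+$ has winding $N$.*

*(b) **Singular wall.** If $N$ is odd, $\mathbf s$ vanishes somewhere between the two circles.*

*(c) **Eccentricity.** Let $\delta<\delta_c$. For some $s_0(\gamma,\delta)>0$, the region $|\mathbf s|\le s_0$ has area and energy at most $C$. The rays from $\mathbf x_0$ that meet a spin zero between the circles fill an angle of at most $C/R$. If $N$ is odd, the pair $(|\mathbf s|,s_z)$ is not rotationally symmetric about any point.*

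*(d) **Sharp threshold.** If $\delta<\delta_c$, then $\int n_0\ge R/C$. If $\delta>\delta_c$, then $\int n_0\le C$.*

*Finally, for a ground state with $\delta<\delta_c$, all spin zeros lie in $\mathcal A$ and can be covered by at most $C$ discs of unit radius.*

For $N=1$ and $\delta<\delta_c$, these properties describe the EFS. Every ray from the centre crosses $s_z=0$ between the circles. On all rays outside an angle $C/R$, the spin at the crossing is transverse and nonzero. The wall thus carries a ring of transverse spin that is interrupted only over a bounded length, in line with the C-shaped images of Ref. [2].

The mechanism is a competition between three costs. Odd circulation requires a spin zero somewhere, because the ferromagnetic order parameter space is $SO(3)$ [8]. A zero in the bulk of either domain costs an energy of order $\ln R$. A symmetric ring of zeros costs about $2\pi R(\sigma_{\rm AF}-\sigma)$. A localized zero on the wall costs only a constant.

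## Exact half charge

The Mermin–Ho relation [9] was applied to the EFS as an approximation in Ref. [2]. It holds exactly. With $\hat{\mathbf s}=\mathbf s/|\mathbf s|$, define

$$N_s=\frac1{4\pi}\lim\int\hat{\mathbf s}\cdot(\partial_x\hat{\mathbf s}\times\partial_y\hat{\mathbf s}),$$

where the integral runs over $\Omega$ with shrinking discs around the spin zeros removed.

**Theorem 2.** *Let $\Psi$ be smooth and satisfy (3). Suppose that $\mathbf s$ has finitely many zeros and that $n>0$ at each of them. Then $N_s=N/2$.*

The hypothesis is generic. In $\mathbb C^3$, the set $\{\mathbf s=0,\ n>0\}$ has real codimension two and the point $n=0$ has codimension six. Theorem 2 extends the computation of Ref. [4] from a particular family to arbitrary profiles.

## Long-time dynamics

The condensate evolves by $i\partial_t\Psi=-\frac12\Delta\Psi+\partial U/\partial\bar\Psi$ with the boundary condition (3).

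**Theorem 3.** *Under the assumptions of Theorem 1, let the initial state belong to $H^2$ and have $E\le E_0+K$. The solution exists and satisfies (a)–(d) at every time $t\in\mathbb R$. In addition, a solution that starts sufficiently close in $H^1$ to the set of ground states stays arbitrarily close to that set for all time.*

The centre $\mathbf x_0$ and the singularity may move. For odd $N$ and $\delta<\delta_c$, however, the wall can neither lose its singularity nor become axisymmetric. Since $K$ is arbitrary, the excess energy needed for either event diverges with $R$.

The case $N=2$ is also informative. By (a), a large doubly quantized droplet near its ground-state energy never splits into two comparable droplets. The splitting reported in Ref. [2] must therefore involve small size, substantial excess energy, or effects outside this model.

## Discussion and outlook

The singularity of an EFS is required by topology, while its position and small extent are selected by energy. Together these facts turn the observed long lifetime into stability for all time, over an exactly characterized range of Zeeman energies.

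The theory also gives a quantity that can be measured directly. At $\gamma=1$, close to the $^7$Li value, and for $\delta<1/2$, the states of Theorem 1 have

$$\int n_0=2\pi R\,\frac{1-2\delta}{\sqrt{2\delta}}+o(R). \tag{6}$$

Several questions remain open. We have not computed $R_0$, so we do not claim that the observed droplets exceed it. The trap is replaced by the boundary condition (3), which excludes drift out of the cloud, and atom loss is neglected. We confine the ground-state singularities to boundedly many microscopic regions, but we do not prove that there is exactly one singular point. Nor do we verify the generic hypothesis of Theorem 2 for the ground state itself.

## Methods

**Conventions.** The constant $C$ may change from line to line. It never depends on $R$, $L$ or the state, and $R$ is always taken large. Near $\mathcal M=\mathcal M_+\cup\mathcal M_-$, the potential $U$ is comparable to the squared distance from $\mathcal M$, because $2|\psi_+\psi_-|\le|\Theta|+n_0$. Outside any fixed neighbourhood of $\mathcal M$, we have $U\ge(1+n)/C$. Everywhere, $n\le1+\sqrt{2U}$.

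**Flat wall.** For a path $\Psi(x)$, set

$$a=\frac{|\psi_+|+|\psi_-|}{\sqrt2},\qquad b=\frac{|\psi_+|-|\psi_-|}{\sqrt2},\qquad c=|\psi_0|.$$

Passing to the moduli raises neither the gradient energy nor $U$. For the moduli, $n=a^2+b^2+c^2$ and $\Theta=a^2-b^2-c^2$. Every wall crosses $b=0$. Hence $\sigma=2\min I$, where

$$I=\int_0^\infty\left[\tfrac12(a'^2+b'^2+c'^2)+U\right]dx,\qquad b(0)=0.$$

Likewise, $\sigma_{\rm AF}$ is twice the minimum with $c\equiv0$.

Both minima are attained by the direct method, and the components may be taken nonnegative. A minimizer is smooth and satisfies $a'(0)=c'(0)=0$. It converges exponentially to the nondegenerate zero $(2^{-1/2},2^{-1/2},0)$ of $U$. Each component solves a linear homogeneous second-order equation, so it vanishes identically if it has a double zero. Extending $a,c$ evenly and $b$ oddly gives a real wall of energy $2I$.

Let $(a_*,b_*,0)$ be the AF minimizer, and put $W_a=n_*-1+\gamma\Theta_*$ and $W_b=n_*-1-\gamma\Theta_*$. Then $a_*''=2W_aa_*$ and $b_*''=2W_bb_*$, with $a_*,b_*>0$ for $x>0$. We use the familiar convexity of the Gross–Pitaevskii energy in the densities. Since $U$ is convex in $(a^2,b^2,c^2)$,

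$$U\ge U_*+W_a(a^2-a_*^2)+W_b(b^2-b_*^2)+(W_b+\delta)c^2.$$

For $y=a$ or $b$, integration by parts gives

$$\int_0^\infty\left(\tfrac12y'^2+W_yy^2\right)=\tfrac12\int_0^\infty y_*^2\left[(y/y_*)'\right]^2\ge0,$$

and both sides vanish at $y=y_*$. The boundary terms vanish because $y_*'\to0$ at infinity, $a_*'(0)=0$, $b_*'(0)>0$ and $b^2=o(x)$ at the origin. Therefore

$$I\ge\tfrac12\sigma_{\rm AF}+Q[c],\qquad Q[c]=\int_0^\infty\left[\tfrac12c'^2+(W_b+\delta)c^2\right].$$

Conversely, $I[a_*,b_*,\epsilon c]=\frac12\sigma_{\rm AF}+\epsilon^2Q[c]+O(\epsilon^4)$. So $\sigma<\sigma_{\rm AF}$ exactly when $Q$ takes a negative value. As $W_b$ is even, this happens exactly when $\delta<\delta_c$.

At $\gamma=1$ and $c=0$, the potential is $U=(a^2-\frac12)^2+(b^2-\frac12)^2$. Thus $a_*=1/\sqrt2$, $b_*=\tanh x/\sqrt2$ and $\sigma_{\rm AF}=2/3$. The potential $W_b=-\operatorname{sech}^2x$ has the positive eigenfunction $\operatorname{sech}x$ with eigenvalue $-1/2$, so $\delta_c(1)=1/2$.

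For general $\gamma$, comparison with this case and a rescaling of $x$ give $\sigma_{\rm AF}\ge\frac23\sqrt{\min(1,\gamma)}$. Put $\kappa=\sqrt{2\delta}$. The trial wall $(a,b,c)=(1,\tanh\kappa x,\operatorname{sech}\kappa x)/\sqrt2$ has energy $\kappa$, so $\sigma\le\sqrt{2\delta}$. These two bounds complete the proof of Proposition 1.

**Cost of leaving a domain.** For $\xi\in\mathbb C^3$, define

$$J(\xi)=\min_{\Psi(0)=\xi}\int_0^\infty\left(\tfrac12|\Psi'|^2+U\right)dx,\qquad j=\min(J,\sigma/2).$$

The minimum is attained, and $J\to\infty$ as $|\xi|\to\infty$. We need four properties.

(J1) *The local Lipschitz constant of $J$ at $\xi$ is at most $\sqrt{2U(\xi)}$.* Prepend a straight segment traversed at the best constant speed. Its cost is at most its length times the maximum of $\sqrt{2U}$ along it.

(J2) *There is $k>0$ with $kj\le2U$.* Near $\mathcal M$, use a path that relaxes exponentially to the nearest point of $\mathcal M$. Elsewhere, $U$ is bounded below.

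(J3) *$J\ge\sigma/2$ wherever $n_+=n_-$.* The moduli of the path are then admissible for $I$.

(J4) *If $\delta<\delta_c$, there is $s_0\in(0,\frac12)$ such that $J>\sigma/2$ wherever $|\mathbf s|\le s_0$.*

To prove (J4), suppose that $\mathbf s(\xi)=0$ and $J(\xi)\le\sigma/2$. By (J3), the moduli of an optimal path minimize $I$, and passing to them leaves $U$ unchanged at every $x$. At $x=0$ this gives $|\Theta|=|a^2-c^2|$. On the other hand, $\mathbf s=0$ means $|\Theta|=n=a^2+c^2$. Hence $a(0)c(0)=0$.

Since $a'(0)=c'(0)=0$, either $a\equiv0$ or $c\equiv0$. The first option has infinite energy, and the second contradicts $\sigma<\sigma_{\rm AF}$. So $\mathbf s$ has no zero on the compact set $\{J\le\sigma/2\}$, which proves (J4).

**Trial state.** Let $(w_+,w_0,w_-)(x)$ be a real minimal wall from $\mathcal M_-$ to $\mathcal M_+$. Cut it off so that it equals its limits for $|x|\ge R/4$, at an exponentially small cost. For $|r_0-R|\le R/4$ and $0<\varphi<2\pi$, set

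$$\Psi=\left(w_+e^{iN\varphi},\ \chi w_0e^{iN\varphi/2},\ w_-\right),\qquad \chi=\min\{1,R\varphi,R(2\pi-\varphi)\},$$

with $w$ evaluated at $r-r_0$. The factor $\chi$ makes $\Psi$ single valued.

The radial profile contributes $2\pi\sigma r_0+O(1)$ to the energy. The phase gradients are confined to $R/2\le r\le\Lambda R$ and contribute $O(1)$. The factor $\chi$ adds at most $Cw_0^2$ to the energy density in a sector of angle $2/R$, which again contributes $O(1)$.

The integral $\int m=\pi r_0^2+O(R)$ is continuous in $r_0$, so (4) holds for some $r_0=R+O(1)$. Hence $E_0\le2\pi\sigma R+C$. The infimum is attained because $H^1(\Omega)$ embeds compactly in $L^4(\Omega)$.

**Energy lower bound.** Compressing the droplet shortens its wall, and this gain must be paid for by the potential energy. We therefore weaken the usual geodesic bound slightly, keeping part of $U$ in reserve.

Let $\eta=B/R$, with $B$ fixed below, and define

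$$h(t)=\int_0^t\left(1-\frac{\eta}{\sqrt{k\tau}}\right)_+d\tau,\qquad H=2h(\sigma/2).$$

Then $\sigma-C_0\eta\le H\le\sigma$, with $C_0$ independent of $B$. For large $R$ we have $H\ge\sigma/2$. Set

$$v=\begin{cases}h(j)/H,& n_+\ge n_-,\\ 1-h(j)/H,& n_+<n_-.\end{cases}$$

By (J3), the two expressions agree where $n_+=n_-$. So $v$ is a Lipschitz function of $\Psi$ with values in $[0,1]$. It equals $0$ on $\mathcal M_+$ and $1$ on $\mathcal M_-$. We regard it as a function of position, which vanishes on and outside $\partial\Omega$.

Properties (J1) and (J2) give $H|\nabla v|\le(\sqrt{2U}-\eta)_+|\nabla\Psi|$. By Young's inequality,

$$e-H|\nabla v|\ \ge\ U-\tfrac12(\sqrt{2U}-\eta)_+^2\ \ge\ \max\left\{0,\ \eta\sqrt{2U}-\tfrac12\eta^2\right\}. \tag{7}$$

We also have, with $C_1$ independent of $B$,

$$|m-v|+v(1-v)\le C_1\sqrt{2U}. \tag{8}$$

Indeed, near $\mathcal M_+$ both $m$ and $v$ are $O(U)$. Near $\mathcal M_-$, we have $1-v=O(U)$ and $m-1=O(\sqrt U)$. Elsewhere, $U$ is bounded below and $m\le1+\sqrt{2U}$.

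Put $Y=R^{-1}\int_\Omega\sqrt{2U}$. Equations (4) and (8) give $\int v^2\ge\pi R^2-C_1RY$. The sharp Sobolev inequality $\int|\nabla v|\ge2\sqrt\pi\,\|v\|_2$ then yields

$$\int|\nabla v|\ge2\pi R-2C_1Y. \tag{9}$$

Integrating (7) over $\Omega$, whose area is at most $\pi\Lambda^2R^2$, we obtain

$$E\ge2\pi\sigma R-2\pi C_0B-2\sigma C_1Y+BY-\tfrac12\pi\Lambda^2B^2.$$

With $B=2\sigma C_1+1$, every state satisfies

$$E\ge2\pi\sigma R-C+Y. \tag{10}$$

This proves (5).

From now on, assume $E\le E_0+K$. Then $Y\le C$, and (7)–(9) give

$$\int_\Omega\left(e-H|\nabla v|\right)\le C, \tag{11}$$

$$\int|\nabla v|\le2\pi R+C,\qquad \left|\int v-\pi R^2\right|+\int v(1-v)\le CR. \tag{12}$$

The integrand in (11) is nonnegative.

**Shape of the droplet.** Let $\mathcal A'$ denote the annulus with half the width of $\mathcal A$. We show that, for a suitable centre, $\int|\nabla v|\le C$ outside $\mathcal A'$. A mollification with $W^{1,1}$ error at most $1$ preserves both (12) and this conclusion, so we may take $v$ smooth.

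Let $S(t)$ and $P(t)$ be the area and perimeter of $\{v>t\}$. We have

$$\int_0^1|S(t)-S(\tfrac12)|\,dt=\int\min(v,1-v)\le CR.$$

Together with $\int_0^1S=\int v$, this gives $\int_0^1|S-\pi R^2|\le CR$. Define

$$X(t)=\left[P-2\sqrt{\pi S}\right]+\frac{|S-\pi R^2|}{R}.$$

Both terms are nonnegative. Since $|2\sqrt{\pi S}-2\pi R|\le2|S-\pi R^2|/R$, the coarea formula and (12) give

$$\int_0^1X\,dt\le C,\qquad P\le2\pi R+2X. \tag{13}$$

Fix a small $\beta>0$. Call a level $t$ *good* if it is a regular value of $v$ and $X(t)\le\beta R$. Good levels exist by (13) and Sard's theorem.

At a good level, the boundary consists of finitely many Jordan curves, of lengths $\ell_1\ge\ell_2\ge\cdots$. The isoperimetric inequality gives $4\pi S\le\sum\ell_i^2\le\ell_1P$. Hence

$$P-\ell_1\le\frac{P^2-4\pi S}{P}\le2X. \tag{14}$$

The shorter curves therefore enclose a total area $O(\beta^2R^2)$. The longest curve has length at most $2\pi R+2\beta R$ and encloses an area $\pi R^2+O(\beta R^2)$.

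Bonnesen's inequality [10] states that a rectifiable Jordan curve of length $\ell$, area $S_1$, inradius $r_{\rm in}$ and circumradius $r_{\rm out}$ satisfies

$$\ell^2-4\pi S_1\ge\pi^2(r_{\rm out}-r_{\rm in})^2.$$

It places the longest curve within $O(\sqrt\beta R)$ of a circle of radius $R$. The set $\{v>t\}$ differs from the corresponding disc by an area $O(\sqrt\beta R^2)$. The sets at different good levels are nested, and their areas differ by at most $2\beta R^2$. The centres therefore agree to within $O(\sqrt\beta R)$.

Let $\mathbf x_0$ be one of these centres. Choose $\beta$, depending only on $\alpha$, so that all the longest curves lie in $\mathcal A'$. At a good level, the perimeter outside $\mathcal A'$ is at most $2X$ by (14). At any other regular level, $P\le(2+2\pi/\beta)X$ by (13). Integrating over $t$ proves the claim. Combining it with (11), we find

$$\int_{\Omega\setminus\mathcal A'}e\le C. \tag{15}$$

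**Winding numbers.** Suppose that the circles in (a) fail to exist along a sequence with $R\to\infty$. Consider the extended states on the disc of radius $3L$, which adds energy $\pi N^2\ln3$. Translate $\mathbf x_0$ to the origin and divide lengths by $R$. Along a subsequence, the rescaled domains converge.

By (15), the Dirichlet energy is bounded in the two regions inside and outside $\mathcal A'$, and $\int U=O(R^{-2})$ there. A further subsequence converges weakly in $H^1$ and strongly in $L^2$ to a map with values in $\mathcal M$. Each region is connected, so on each the limit takes values in a single circle.

Outside, that circle is $\mathcal M_+$ by (3). Inside, it must be $\mathcal M_-$. Otherwise the two regions would contribute $o(R^2)$ to the unscaled integral $\int m$. The annulus contributes at most $|\mathcal A'|+RY=2\pi\alpha R^2+O(R)$, which would contradict (4).

An $H^1$ map from a simply connected planar domain to a circle has an $H^1$ phase [11]. The limit therefore has winding $0$ on almost every concentric circle inside. Outside, its winding is the same on almost every circle surrounding the hole, and equals $N$ by (3).

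By Fatou's lemma, we can choose radii in $(1-\alpha,1-\alpha/2)$ and $(1+\alpha/2,1+\alpha)$ on which a subsequence is bounded in $H^1$ and converges in $L^2$. The convergence on these circles is then uniform, so the windings agree with those of the limit. This contradiction proves (a).

**Spin singularity and charge.** Write the spinor in Cartesian form,

$$\left(\frac{\psi_--\psi_+}{\sqrt2},\ \frac{-i(\psi_++\psi_-)}{\sqrt2},\ \psi_0\right)=\mathbf f+i\mathbf g,$$

with $\mathbf f,\mathbf g$ real. Then $\mathbf s=2\,\mathbf f\times\mathbf g$. Wherever $\mathbf s\ne0$, the vectors $\mathbf e_1=\mathbf f/|\mathbf f|$, $\mathbf e_2=\hat{\mathbf s}\times\mathbf e_1$ and $\hat{\mathbf s}$ form a continuous frame in $SO(3)$. On $\mathcal M_\pm$, one turn of the phase rotates this frame once about $\hat{\mathbf s}$.

On the circles of (a), $|s_z|\ge1/2$. This remains true under straight-line deformation to the nearest point of $\mathcal M_\pm$. The two frame loops therefore represent $0$ and $N \bmod 2$ in $\pi_1(SO(3))=\mathbb Z_2$. For odd $N$ they are not homotopic, so $\mathbf s$ vanishes between the circles. This proves (b).

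For Theorem 2, let $\mathbf A=\mathbf e_1\cdot\nabla\mathbf e_2=-\mathbf e_2\cdot\nabla\mathbf e_1$. Orthonormality of the frame gives the Mermin–Ho identity

$$\operatorname{curl}\mathbf A=\hat{\mathbf s}\cdot(\partial_x\hat{\mathbf s}\times\partial_y\hat{\mathbf s}).$$

Condition (3) gives $\oint_{\partial\Omega}\mathbf A\cdot d\mathbf x=2\pi N$.

Now take a small circle around a spin zero. Multiplying $\Psi$ by a constant phase rotates the frame about $\hat{\mathbf s}$, so it changes $\oint\mathbf A\cdot d\mathbf x$ by a multiple of $2\pi$. By continuity in the phase, that multiple is zero.

Since $n>0$, we can choose the phase so that $\mathbf f\ne0$ at the spin zero. Then $\mathbf e_1$ is smooth there, and $|\mathbf A|\le|\nabla\mathbf e_1|$ is bounded. The line integral tends to zero as the circle shrinks. Stokes' theorem gives $4\pi N_s=2\pi N$.

**Eccentricity.** Let $\delta<\delta_c$. By (J4), $v=1/2$ on the region $|\mathbf s|\le s_0$, so $\nabla v=0$ almost everywhere on it. By (11), the energy of this region is at most $C$. Since $U\ge(1+n)/C$ there, its area is also at most $C$.

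Consider a line segment on which $|\mathbf s|$ rises from $0$ to $s_0$ within this region. Because $|\mathbf s'|\le C|\Psi||\Psi'|$,

$$\int e\,dl\ge\int\sqrt{2U}\,|\Psi'|\,dl\ge\frac1C\int|\mathbf s'|\,dl\ge\frac{s_0}{C}. \tag{16}$$

Every ray from $\mathbf x_0$ that meets a zero between the circles contains such a segment at distance at least $3R/4$ from $\mathbf x_0$. Integration in polar coordinates bounds the angle of these rays by $C/R$.

Let $N$ be odd, and suppose that $|\mathbf s|$ and $s_z$ are radial about a point $\mathbf y$. Let $\mathbf x_s$ be the zero given by (b). The whole circle about $\mathbf y$ through $\mathbf x_s$ then consists of zeros. Applying (16) to the outward rays from $\mathbf y$ gives $|\mathbf x_s-\mathbf y|\le C$.

It follows that $0.7R\le|\mathbf y-\mathbf x_0|\le1.3R$. The circle of radius $R$ about $\mathbf y$ therefore meets both circles of (a). But $s_z$ has opposite signs on those two circles, a contradiction. This proves (c).

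**Population of the $\psi_0$ component.** The energy is affine in $\delta$. Apply (10) to the same state with another value $\delta'>0$. This gives

$$(\delta'-\delta)\int n_0\ge2\pi R\left[\sigma(\gamma,\delta')-\sigma(\gamma,\delta)\right]-C(\delta').$$

Taking $\delta'=\delta_c$ and using Proposition 1 proves both parts of (d). Taking $\delta'$ on either side of $\delta$ shows that $\int n_0/(2\pi R)\to\partial_\delta\sigma$ wherever this derivative exists.

For $\gamma=1$ and $\delta<1/2$, the wall of Ref. [3] is

$$a=\frac1{\sqrt2},\qquad b=\frac{\tanh\kappa x}{\sqrt2},\qquad c=\sqrt{\tfrac12-\delta}\,\operatorname{sech}\kappa x.$$

It solves the Euler–Lagrange equations of $I$ and is positive for $x>0$. The convexity argument used for Proposition 1, now applied to all three components about this solution, shows that it is a global minimizer. Its energy is $\sigma=\sqrt{2\delta}\,(1-2\delta/3)$, and differentiation gives (6).

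**Singular set of a ground state.** A ground state is smooth and solves

$$-\tfrac12\Delta\Psi+\partial U/\partial\bar\Psi=\lambda\,(0,\psi_0/2,\psi_-)$$

for a real multiplier $\lambda$. Testing with $(0,\bar\psi_0,\bar\psi_-)$ gives $|\lambda|\pi R^2\le C(E+RY)$, so $|\lambda|\le C/R$. The equation also implies $\Delta n\ge4n(n-1-|\lambda|)$. Hence $n\le1+|\lambda|$ by the maximum principle. Elliptic estimates then bound the derivatives of $\Psi$ uniformly, up to the boundary.

Each spin zero is thus the centre of a disc of radius $1/C$ on which $|\mathbf s|\le s_0$. By (c), a set of zeros with mutual distances at least $1$ has at most $C$ elements. The unit discs around a maximal such set cover all zeros.

Suppose that zeros lie outside $\mathcal A$ along a sequence with $R\to\infty$. By (15), the energy within distance $\alpha R/2$ of each is bounded. Translating to these zeros, we obtain a limiting solution with $\lambda=0$, finite energy and a spin zero. It is defined on the plane, or on a half-plane with constant boundary value in $\mathcal M_+$.

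Pohozaev's identity gives $2\int_{B_r}U\le r\int_{\partial B_r}e$. In the half-plane case we use half-discs centred on the boundary line, and the flat side contributes nothing. Finite energy makes the right-hand side tend to zero along a sequence $r\to\infty$. Thus $U\equiv0$, which is impossible at a spin zero. This completes the proof of Theorem 1.

**Time evolution.** Subtract from $\Psi$ the harmonic extension of its boundary data. The nonlinearity $\partial U/\partial\bar\Psi$ vanishes on $\partial\Omega$, since the boundary data minimize $U$. The resulting equation is therefore locally well posed in $H^2\cap H_0^1$.

The energy is conserved. So is $\int m$, because $(\psi_+,\psi_0,\psi_-)\mapsto(\psi_+,e^{i\theta/2}\psi_0,e^{i\theta}\psi_-)$ preserves both $E$ and (3). In particular, the $H^1$ norm stays bounded.

In this paragraph the constants may depend on $L$ and on the initial state. For bounded $H^1$ norm, the Brezis–Gallouet inequality [12] gives $\|\Psi\|_\infty^2\le C\ln(2+\|\Psi\|_{H^2})$. The cubic nonlinearity has $H^2$ norm at most $C(1+\|\Psi\|_\infty^2)\|\Psi\|_{H^2}$. Gronwall's inequality then excludes blow-up, as in Ref. [12].

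At each time, the solution is a continuous state with the same $E$ and $R$. Theorem 1 therefore applies at each time.

The last assertion of Theorem 3 follows by the argument of Cazenave and Lions [13]. Fix $L$ and $R$, and take initial data that approach the ground states in $H^1$. Evaluate the solutions at arbitrary times. These fields have $E\to E_0$ and $\int m\to\pi R^2$. By compact embedding and lower semicontinuity, a subsequence converges weakly to a ground state. Convergence of the energy makes this convergence strong in $H^1$, which proves Theorem 3.
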